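\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cC}{\mathcal{C}}
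\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhoc}{\check{\rho}}

\title{Squarefree discriminants in ADE families of curves:\\ a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oller proved that, in the family of curves attached to a simply laced Dynkin
diagram, the density of squarefree discriminants is the product of the local
densities. We give a short proof, with a power-saving error term, that treats
all diagrams at once. The case-by-case and partly computer-assisted analysis
of the cusp is replaced by one inequality, which holds because a Cartan
subalgebra contains no non-zero nilpotent element.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a short proof of a theorem of Oller \cite{Oller} on the
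proportion of curves in an $ADE$ family whose discriminant is squarefree. As
in any squarefree sieve, the problem is to show that the square of a very
large prime seldom divides the discriminant. Bhargava, Shankar and Wang
\cite{BSW} solved this problem for monic polynomials. They attach to each
offending polynomial an exceptional integral orbit of symmetric matrices, and
they bound the number of such orbits by the geometry of numbers. Oller
extended their method to the representations that Thorne \cite{Thorne}
associates with simply laced Dynkin diagrams, first over $\Q$ and then over
number fields \cite{OllerNF}.

Both of Oller's papers pass through an asymptotic formula for the number of
all reducible integral orbits. Its proof uses a box-shaped fundamental domain,
the slicing method of \cite{SSSV}, the Selberg sieve and case-by-case volume
computations. It also depends on Laga's estimate in the cusp
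\cite[\S 8]{Laga}, which is assembled from separate treatments of the
different types and rests in part on computer calculations \cite{RT}. We keep
the basic idea of \cite{BSW,Oller} and dispense with all of these ingredients.
In particular, we neither use nor reprove the formula for reducible orbits.

Let $\cD$ be a connected Dynkin diagram of type $A$, $D$ or $E$ and rank $r$.
Let $H$ be the split adjoint group over $\Q$ of type $\cD$, with Lie algebra
$\hh$. Choose homogeneous generators $p_{d_1},\dots,p_{d_r}$ of $\Q[\hh]^H$,
of degrees $d_1\le\dots\le d_r$. They are coordinates on
$B=\Spec\Q[\hh]^H$, and they identify $B(\Z)$ with $\Z^r$. Put
\[
\Ht(b)=\max_i|p_{d_i}(b)|^{1/d_i},\qquad D=d_1+\dots+d_r .
\]
The \emph{discriminant} $\Delta$ is the invariant whose restriction to a
Cartan subalgebra is the product of all the roots, rescaled to be a primitive
element of $\Z[p_{d_1},\dots,p_{d_r}]$. For a suitable choice of generators,
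$B$ is the base of the family of curves $C_b$ in Table \ref{table:curves}, and
$\Delta$ cuts out the singular fibres \cite[Theorem 3.8]{Thorne}. Our
arguments apply to every choice of generators. Write $\rho(\cD_p)$ for the
proportion of $b\in B(\Z/p^2\Z)$ with $\Delta(b)\neq0$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
$\cD$ & $C_b$\\ \hline
$A_r$ & $y^2=x^{r+1}+p_2x^{r-1}+\dots+p_{r+1}$\\
$D_r$ & $y(xy+p'_r)=x^{r-1}+p_2x^{r-2}+\dots+p_{2r-2}$\\
$E_6$ & $y^3=x^4+(p_2x^2+p_5x+p_8)y+p_6x^2+p_9x+p_{12}$\\
$E_7$ & $y^3=x^3y+p_{10}x^2+x(p_2y^2+p_8y+p_{14})+p_6y^2+p_{12}y+p_{18}$\\
$E_8$ & $y^3=x^5+(p_2x^3+p_8x^2+p_{14}x+p_{20})y+p_{12}x^3+p_{18}x^2+p_{24}x+p_{30}$
\end{tabular}
\caption{Thorne's families. Subscripts give the degrees of the invariants.}
\label{table:curves}
\end{table}

\begin{theorem}[Oller]\label{theo:main}
We have
\[
\lim_{X\to\infty}
\frac{\#\{b\in B(\Z)\mid \Delta(b)\text{ is squarefree},\ \Ht(b)<X\}}
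     {\#\{b\in B(\Z)\mid \Ht(b)<X\}}=\prod_p\rho(\cD_p).
\]
More precisely, the numerator equals
$2^r\prod_p\rho(\cD_p)\cdot X^D+O(X^{D-\delta})$ for some $\delta>0$.
\end{theorem}

The theorem follows from a tail estimate. Let $\cW_m(X)$ be the set of
$b\in B(\Z)$ with $\Ht(b)<X$, $\Delta(b)\ne0$ and $m^2\mid\Delta(b)$. Unlike
\cite{BSW,Oller}, we do not need to distinguish strong from weak divisibility.

\begin{theorem}\label{theo:tail}
There is a $\delta>0$ such that, for all $M\ge1$ and $\eps>0$,
\[
\sum_{\substack{m>M\\ m\text{ squarefree}}}\#\cW_m(X)
=O_\eps\!\left(\frac{X^D}{M^{1-\eps}}\right)+O(X^{D-\delta}).
\]
\end{theorem}

Section \ref{section:prelim} introduces a decomposition $\hh=\Gg\oplus V$, a
group $G$ with Lie algebra $\Gg$, and the Kostant section
$b\mapsto\kappa_b\in V$. In Section \ref{section:construct} we show that a
factor $p^2$ of $\Delta(b)$ usually lets us move $\kappa_b$ to another
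$p$-integral vector by a non-integral element of $G(\Q_p)$. In Section
\ref{section:reduction}, reduction theory turns these local vectors into one
integral vector $v$. This vector lies in a box whose shape is described by a
semisimple element $\lambda\in\Gg$. Such a box accounts for
$O(X^{D-\phi(\lambda)})$ values of $b$, where
\[
\phi(\lambda)=\int_0^\infty\bigl(\dim\Gg_{>s}-\dim V_{>s+1}\bigr)\,ds
\]
and the subscripts refer to eigenvalues of $\ad\lambda$.

The main new step is in Section \ref{section:counting}. Integrality forces
$v\in V_{\le1}$, so $\ad v$ maps $V_{<-s-1}$ to $\Gg_{<-s}$. This map is
injective, because $v$ commutes with no non-zero nilpotent element. Hence
$\phi(\lambda)\ge0$. An $\fsl_2$ calculation shows that equality holds only at
$0$ and at finitely many other points. Near $0$, Hilbert's irreducibility
theorem gives a power saving. Near the other points, $p$ has to be small.
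Section \ref{section:final} contains the sieve.

Several ideas are borrowed. The exceptional orbits and the $Q$-invariant come
from \cite{BSW}, and their Lie-theoretic form comes from \cite[\S3]{Oller}. We
construct the orbits more quickly by working at the generic point of
$\Delta=0$, where the characteristic is zero. Our use of unipotent translates
is a discrete form of Bhargava's averaging method (see \cite{BS}), and Lemma
\ref{lemma:ekedahl} is an easy case of Ekedahl's sieve \cite{Ekedahl,Poonen}.
Linear algebra similar to the injectivity above appears in the theory of
Hessenberg varieties \cite{GKM}, but we know of no earlier application to the
cusp. Apart from textbook Lie theory, the proof quotes three classical results:
Theorems \ref{theo:kostant}, \ref{theo:thin} and \ref{theo:reduction}.

\section{Preliminaries}\label{section:prelim}

In type $A_1$ we have $\Delta=\pm p_2$, and both theorems are classical facts
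about squarefree integers. We therefore assume $r\ge2$. Throughout, $X\ge2$,
the number $\eps>0$ is arbitrary, and $\delta>0$ may change from line to line.
Implied constants depend only on $\eps$, on $\cD$ and on choices that are fixed
once and for all.

\subsection{Vinberg representations}

Regard $H$ as a subgroup of $\SL(\hh)$. Fix a split maximal torus $T$, with Lie
algebra $\ft$, roots $\Phi$ and Weyl group $W$. Fix simple roots $\Pi$ and a
pinning $\{X_\alpha\}_{\alpha\in\Pi}$, and let $P^-$ be the negative Borel
subgroup. Let $\rhoc$ be the sum of the fundamental coweights, viewed both as a
cocharacter of $T$ and as an element of $\ft$.

Recall that $W$ is transitive on $\Phi$, that the quotient map
$\pi\colon\hh\to B$ identifies $B$ with $\ft/W$, and that $D=r+\#\Phi/2$. The
degree $d_r\ge3$ is the Coxeter number, $\#\Phi=rd_r$, and $2\le d_i<d_r$ for
$i<r$. Let $(\cdot,\cdot)$ be the invariant form on $\hh$ for which coroots
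have squared length $2$. The Killing form is $2d_r(\cdot,\cdot)$. We write
$\fz(x)$ for the centraliser of $x\in\hh$, and call $x$ \emph{regular} if
$\dim\fz(x)=r$. An element $x$ is regular semisimple if and only if
$\Delta(x)\ne0$.

Let $\vartheta$ be the pinned automorphism that acts on $\ft$ as $-w_0$, where
$w_0\in W$ is the longest element. Following \cite{Thorne}, put
\[
\theta=\vartheta\circ\Ad\rhoc(-1),\qquad G=(H^\theta)^\circ,\qquad
\Gg=\hh^{\theta=1},\qquad V=\hh^{\theta=-1}.
\]
Then $\theta$ is an involution, $G$ is reductive, and $\Gg$ is orthogonal to
$V$. The split torus $S=(T^\theta)^\circ$ contains the image of $\rhoc$, whose
centraliser in $H$ is $T$. So $S$ is a maximal torus of $G$.

Let $\fa=\Lie S(\R)$. Given $\lambda\in\fa$, we write $\hh_s$, $\Gg_s$, $V_s$
for the $s$-eigenspaces of $\ad\lambda$, and $V_{\le s}$, $\Gg_{>s}$, and so
on for their sums. These are sums of weight spaces of $S$. The form pairs
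$\Gg_s$ perfectly with $\Gg_{-s}$, and $V_s$ with $V_{-s}$.

We will use the graded Jacobson--Morozov theorem. In a semisimple Lie algebra
of characteristic zero graded by an abelian group, every homogeneous nilpotent
$e\ne0$ lies in an $\fsl_2$-triple $(e,h,f)$ with $\deg h=0$ and
$\deg f=-\deg e$. Indeed, start from any triple and replace $h$ by its
component of degree $0$. Morozov's lemma \cite[VIII, \S11.2]{Bourbaki} gives a
new $f$, which we replace by its component of degree $-\deg e$.

\subsection{The Kostant section}

Let $E=\sum_{\alpha\in\Pi}X_\alpha$, complete it to an $\fsl_2$-triple
$(E,2\rhoc,F)$, and put $\kappa=E+\fz(F)$. Both $E$ and $F$ are regular and
lie in $V$.

\begin{theorem}[Kostant {\cite{Kostant63}, \cite[Theorem 1.2]{Kostant78}}]
\label{theo:kostant}
\leavevmode
\begin{enumerate}
\item All elements of $\kappa$ are regular, and $\pi\colon\kappa\to B$ is an
isomorphism.
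\item The action map is an isomorphism from $P^-\times\kappa$ onto the variety
of all $\sum_{\alpha\in\Pi}c_\alpha X_\alpha+x$ with $\prod c_\alpha\ne0$ and
$x\in\Lie P^-$.
\end{enumerate}
\end{theorem}

Kostant states (2) for the unipotent radical of $P^-$ and $c_\alpha=1$. The
version above follows because $H$ is adjoint. We write $b\mapsto\kappa_b$ for
the inverse of the map in (1). The map $x\mapsto X\rhoc(X)^{-1}x$ preserves
$\kappa$ and multiplies $p_{d_i}$ by $X^{d_i}$. Therefore
\begin{equation}\label{eq:scaling}
\rhoc(X)\kappa_b\in X\cdot\{\kappa_{b_0}\mid b_0\in B(\R),\ \Ht(b_0)\le1\}
\qquad\text{whenever }\Ht(b)<X.
\end{equation}

\begin{lemma}\label{lemma:basic}
We have $\kappa\subset V$ and $\dim V=\dim\Gg+r=D$. Moreover $\fz(v)\subset V$
for every regular $v\in V$.
\end{lemma}

\begin{proof}
The map $-\theta$ acts on $\ft$ as $w_0$, so it acts trivially on $B$. It
preserves $\kappa$, so it fixes $\kappa$ pointwise. Thus $\kappa\subset V$ and
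$\fz(F)\subset V$. For $v\in V$, the maps $\ad v\colon\Gg\to V$ and
$\ad v\colon V\to\Gg$ are transposes up to sign, so they have the same rank.
Hence
\[
\dim(\fz(v)\cap V)-\dim(\fz(v)\cap\Gg)=\dim V-\dim\Gg .
\]
Taking $v=F$ shows that both sides equal $r$. All the remaining claims follow.
\end{proof}

In particular, if $\Delta(b)\ne0$, then $\theta$ acts as $-1$ on the Cartan
subalgebra $\fz(\kappa_b)$. It therefore inverts the maximal torus
$T_b=Z_H(\kappa_b)$, and it exchanges opposite root spaces of $T_b$.

\begin{lemma}\label{lemma:trace}
For $x,y\in\Gg$ we have $\tr(\theta\circ\ad x\circ\ad y)=-4(x,y)$. The centre
of $\Gg$ is zero.
\end{lemma}

\begin{proof}
Work over $\C$, and let $\hh=\fc\oplus\bigoplus\hh^\alpha$ be the root
decomposition for a Cartan subalgebra $\fc=\fz(\kappa_b)\subset V$. As $\Gg$ is
orthogonal to $\fc$, it lies in $\bigoplus\hh^\alpha$. So it is enough to prove
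that
\[
\tr(\theta\circ\ad x\circ\ad y)=-2(x,y)-2(x,\theta y)
\qquad(x\in\hh^\alpha,\ y\in\hh^\beta).
\]
The operator sends $\hh^\gamma$ to $\hh^{-\alpha-\beta-\gamma}$, where
$\hh^0=\fc$. Only the spaces with $\alpha+\beta=-2\gamma$ contribute to the
trace. All roots have the same length, so both sides vanish unless
$\beta=\pm\alpha$. If $\beta=-\alpha$, only $\fc$ contributes. There the
operator is $t\mapsto-\alpha(t)(x,y)\check\alpha$, with trace $-2(x,y)$, and
$(x,\theta y)=0$. If $\beta=\alpha$, only the line $\hh^{-\alpha}$ contributes.
There the operator is multiplication by $-2(x,\theta y)$, and $(x,y)=0$.

If $x$ is central in $\Gg$, then $\ad x\circ\ad y$ vanishes on $\Gg$ for all
$y\in\Gg$. The identity then reads $-2d_r(x,y)=-4(x,y)$. Since $d_r\ge3$, we
get $x=0$.
\end{proof}

\begin{lemma}\label{lemma:disc}
The polynomial $\Delta$ is irreducible. As a polynomial in $z=p_{d_r}$, it has
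degree $r$, and its leading coefficient is a non-zero integer $c_0$.
\end{lemma}

\begin{proof}
A non-constant $W$-invariant divisor of $\prod_{\alpha\in\Phi}\alpha$ is
divisible by some root. Being invariant under the corresponding reflection, it
is divisible by the square of that root, and by transitivity it is divisible by
the whole product.

A Coxeter element has an eigenvector $x\in\ft(\C)$ that lies on no root
hyperplane and whose eigenvalue has order $d_r$ \cite[V, \S6.2]{Bourbaki}. Then
$p_{d_i}(x)=0$ for $i<r$, whereas $\Delta(x)\ne0$. Since $\Delta$ is
homogeneous of degree $rd_r$, the second claim follows.
\end{proof}

\subsection{Thin sets}

A subset of $\Q^n$ is \emph{thin} if it is contained in a finite union of sets
of the following two kinds: the rational points of a proper closed subvariety,
and the image of $U(\Q)$ under a dominant morphism $U\to\A^n$ of degree at
least $2$, with $U$ irreducible of dimension $n$. If a polynomial in $x$ with
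coefficients in $\Q[t_1,\dots,t_n]$ is irreducible over $\Q(t_1,\dots,t_n)$,
then its specialisations are irreducible outside a thin set
\cite[\S3.3]{Serre}.

\begin{theorem}[Cohen {\cite{Cohen}}, Serre {\cite[Theorem 3.4.4]{Serre}}]
\label{theo:thin}
A fixed thin subset of $\Q^n$ has $O(Y^{n-1/2}\log Y)$ integral points in any
cube of side $Y\ge2$.
\end{theorem}

The estimate is uniform in the position of the cube, since it is proved by
applying the large sieve to the reductions of the set modulo primes
\cite[\S3.6 and Chapter 10]{Serre}.

The characteristic polynomial of $\ad\kappa_b$ has the form $x^rf_b(x)$, and
$f_b(0)$ is a constant multiple of $\Delta(b)$. We call $b\in B(\Q)$
\emph{generic} if $f_b$ is irreducible over $\Q$. In that case
$\Delta(b)\ne0$.

\begin{lemma}\label{lemma:thin}
\leavevmode
\begin{enumerate}
\item The set $\{\gamma\kappa_b\mid\gamma\in G(\Q),\ b\in B(\Q)\}$ is thin in
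$V(\Q)$.
\item All but $O(X^{D-1}\log X)$ elements of $B(\Z)$ of height less than $X$
are generic.
\item If $b$ is generic, then $\kappa_b$ has trivial stabiliser in
$H^\theta(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta(b)\ne0$, the stabiliser of $\kappa_b$ in $H^\theta$ is the finite
group $T_b[2]$.

(1) Work over $\C$, and let $\alpha$ be a root of $T_b$. The associated
$\fsl_2$ is $\theta$-stable, and its fixed subalgebra is spanned by the
semisimple element $x+\theta x$, where $x$ is a root vector. The corresponding
torus of $\SL_2$ contains $-1$ and maps into $G$. Hence
$\check\alpha(-1)\in G\cap T_b$. This element is non-trivial, because $r\ge2$
provides a root $\beta$ with $\langle\beta,\check\alpha\rangle=-1$. So the
generic fibres of the map $G\times B\to V$, $(g,b)\mapsto g\kappa_b$, are
finite and have at least two points. Its source is irreducible of dimension
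$\dim V$.

(2) The pullback of $f_b$ to $\ft$ is $\prod_{\alpha\in\Phi}(x-\alpha)$. Since
$W$ is transitive on $\Phi$, the polynomial $f_b$ is irreducible over $\Q(B)$.
So the non-generic $b$ form a thin set. Cover the region $\Ht(b)<X$ by
$O(X^{D-2r})$ cubes of side $X^2$ and apply Theorem \ref{theo:thin}.

(3) Let $t\in T_b[2](\Q)$. The sum $[\kappa_b,\hh]$ of the root spaces has no
proper non-zero rational subspace stable under $\ad\kappa_b$. So $t$ acts on it
as a scalar $\pm1$, that is, all roots take the same value on $t$. Some root is
a sum of two others, so this value is $1$. As $H$ is adjoint, $t=1$.
\end{proof}

\subsection{Integral structures}

Fix a basis of $\hh$ that consists of weight vectors for $S$, each lying in
$\Gg$ or in $V$. It defines lattices $\hh(\Z)$ and $V(\Z)$, and coordinates
$v_1,\dots,v_D$ on $V$ with weights $\chi_1,\dots,\chi_D$. Extend $G$ to $\Z$
by taking its Zariski closure in $\SL(\hh(\Z))$. Thus $G(\Z_p)$ consists of the
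elements of $G(\Q_p)$ whose matrices are integral. Fix $N_0\ge1$ such that $G$
is smooth over $\Z[1/N_0]$ and the polynomial map $b\mapsto N_0\kappa_b$ has
integer coefficients.

\section{Constructing orbits}\label{section:construct}

We first use a square factor of $\Delta(b)$ to produce a second integral
representative of the orbit of $\kappa_b$.

\begin{prop}\label{prop:local}
There is a non-zero $R\in\Z[p_{d_1},\dots,p_{d_{r-1}}]$ with the following
property. If $b\in B(\Z)$ and $p$ is a prime with $p^2\mid\Delta(b)$ and
$p\nmid R(b)$, then $g_p\kappa_b\in V(\Z_p)$ for some
$g_p\in G(\Q_p)\setminus G(\Z_p)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:disc}, $k=\Q(p_{d_1},\dots,p_{d_{r-1}})[z]/(\Delta)$ is a
field. Let $\eta\in B(k)$ be the generic point of the hypersurface $\Delta=0$,
and let $\kappa_\eta=x_s+x_n$ be the Jordan decomposition. By its uniqueness,
$x_s,x_n\in V(k)$.

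Over $\bar k$, the element $x_s$ is conjugate to a point of $\ft$ above $\eta$.
Exactly one pair of roots $\pm\alpha$ vanishes at this point, because the locus
where two pairs vanish has image of codimension $2$ in $B$. So the derived
algebra $\fl$ of $\fz(x_s)$ is conjugate over $\bar k$ to the $\fsl_2$ of a
root. It is $\theta$-stable and contains $x_n$. Also $x_n\ne0$, since
$\kappa_\eta$ is regular and $x_s$ is not.

Complete $x_n$ to an $\fsl_2$-triple in $\fl$ whose semisimple element $h$ lies
in $\Gg(k)$. Then $h$ is conjugate over $\bar k$ to a coroot, so the eigenvalues
of $\ad h$ lie in $\{0,\pm1,\pm2\}$. The resulting grading of $\hh$ is
$\theta$-stable, and so it defines a non-trivial cocharacter of $G_k$. For this
cocharacter, $x_s$ has weight $0$ and $x_n$ has weight $2$. Maximal split tori
of $G_k$ are conjugate under $G(k)$. We therefore obtain $g\in G(k)$ and a
non-trivial cocharacter $\xi$ of $S$ such that, for the grading given by $\xi$,
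\begin{equation}\label{eq:unstable}
g\kappa_\eta\in V_{\ge0}(k)\qquad\text{and}\qquad V=V_{\ge-2}.
\end{equation}

Choose $R$ divisible by $c_0N_0$ and such that the matrix entries of $g$ lie in
the subring
\[
\cO=\Z[p_{d_1},\dots,p_{d_{r-1}},1/R][z]/(\Delta)
\]
of $k$. If $p^2\mid\Delta(b)$ and $p\nmid R(b)$, then evaluation at $b$ is a
homomorphism $\cO\to\Z/p^2\Z$. By smoothness, the image of $g$ in
$G(\Z/p^2\Z)$ lifts to some $g'\in G(\Z_p)$. By \eqref{eq:unstable}, the
coordinates of $g'\kappa_b\in V(\Z_p)$ of negative weight are divisible by
$p^2$, and no weight is less than $-2$. Hence $g_p=\xi(p)g'$ has the required
properties.
\end{proof}

Next we show how to detect the prime $p$ at the far end of the cusp. Call
$\lambda\in\fa$ \emph{principal} if $\lambda=w\rhoc$ for some $w\in W$. Then
$\hh_1$ is the sum of the root spaces of the basis $w\Pi$. For
$x\in\hh_{\le1}$, let $Q_\lambda(x)$ be the product of the coefficients of $x$
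in these $r$ root spaces. It is non-zero if and only if the component of $x$ in
$\hh_1$ is regular. On $V_{\le1}$, it is a form of degree $r$ in the
coordinates of $V_1$, and we scale it to have integer coefficients.

\begin{lemma}\label{lemma:Q}
Let $\lambda$ be principal. The following holds for all but finitely many
primes $p$. If $b$ is generic, $\gamma\in G(\Q)$, and $v=\gamma\kappa_b$ lies
in $V_{\le1}(\Z_p)$ with $Q_\lambda(v)\in\Z_p^\times$, then
$\gamma\in G(\Z_p)$.
\end{lemma}

\begin{proof}
Let $\dot w\in H(\Q)$ represent $w$. The coset $\dot wP^-$ consists of the
elements of $H$ that carry $\Lie P^-$ to $\hh_{\le0}$, so it is
$\theta$-stable. By Theorem \ref{theo:kostant}, each $v\in V_{\le1}$ with
$Q_\lambda(v)\ne0$ equals $\sigma(v)\kappa_{\pi(v)}$ for a unique
$\sigma(v)\in\dot wP^-$, and the matrix entries of $\sigma$ lie in
$\Q[V_{\le1}][1/Q_\lambda]$. Applying $-\theta$ and using uniqueness, we find
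that $\sigma(v)\in H^\theta$. If $v=\gamma\kappa_b$ with $b$ generic, then
$\gamma=\sigma(v)$ by Lemma \ref{lemma:thin}(3). It suffices to exclude the
primes in the denominators of the coefficients of $\sigma$.
\end{proof}

\section{Reduction theory}\label{section:reduction}

As we only want upper bounds, a coarse form of reduction theory is enough. Let
$\A_\Q$ be the ring of ad\`eles. Let $A$ be the lattice in $S(\R)^\circ$ formed
by the points $\xi(2)$, where $\xi$ runs over the cocharacters of $S$.

\begin{theorem}[Borel, Harish-Chandra]\label{theo:reduction}
There is a compact set $\cC\subset G(\A_\Q)$ such that
$G(\A_\Q)=G(\Q)\,A\,\cC$.
\end{theorem}

This combines three standard facts about the split semisimple group $G$. Its
class number is finite \cite[Theorem 5.1]{Borel63}. Finitely many rational
translates of a Siegel set cover $G(\Z)\backslash G(\R)$
\cite[13.1]{Borel69}. Finally, a Siegel set lies in the product of
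$S(\R)^\circ$ with a compact set \cite[12.2]{Borel69}. Passing from
$S(\R)^\circ$ to $A$ only enlarges $\cC$.

\begin{prop}\label{prop:global}
There are an integer $N\ge1$ and a compact set $\Omega\subset V(\R)$ with the
following property. Suppose that $b\in B(\Z)$, that $\Ht(b)<X$, and that
$m^2\mid\Delta(b)$ with $m$ squarefree and coprime to $NR(b)$. Then there are
$\gamma\in G(\Q)$ and $a\in A$ such that
\[
N\gamma\kappa_b\in V(\Z)\cap Xa\Omega,
\qquad\text{and}\qquad \gamma\notin G(\Z_p)\ \text{ for every }p\mid m .
\]
\end{prop}

\begin{proof}
Choose $N$ so that the finite part of $\cC$ maps $N_0^{-1}V(\hat\Z)$ into
$N^{-1}V(\hat\Z)$, and so that $\cC$ projects into $G(\Z_p)$ for $p\nmid N$.
Define $g\in G(\A_\Q)$ by taking $g_p$ from Proposition \ref{prop:local} for
$p\mid m$, taking $g_p=1$ for the other primes, and putting
$g_\infty=\rhoc(X)$. Write $g^{-1}=\gamma^{-1}ac$ with $\gamma\in G(\Q)$,
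$a\in A$ and $c\in\cC$. Then $\gamma=acg$.

The finite places show that $N\gamma\kappa_b\in V(\Z)$. By
\eqref{eq:scaling}, the infinite place shows that
$N\gamma\kappa_b\in Xa\Omega$ for a fixed compact set $\Omega$. For $p\mid m$
we have $\gamma=c_pg_p\notin G(\Z_p)$.
\end{proof}

Proposition \ref{prop:local} remains true when $R$ is replaced by a non-zero
multiple. From now on we assume that $R$ is divisible by $c_0N$, by the primes
excluded in Lemma \ref{lemma:Q} for the finitely many principal $\lambda$, and
by the resultant of $\Delta$ and $\partial\Delta/\partial z$ with respect to
$z$. This resultant is non-zero by Lemma \ref{lemma:disc}.

\section{Counting orbits}\label{section:counting}

\subsection{An inequality in the cusp}

Let $\Lambda$ be the set of $\lambda\in\fa$ for which $V_{\le1}$ contains a
regular semisimple element. Define a continuous function on $\fa$ by
\begin{equation}\label{eq:phi}
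\phi(\lambda)=\sum_{s>0}s\dim\Gg_s-\sum_{s>1}(s-1)\dim V_s
=\int_0^\infty\bigl(\dim\Gg_{>s}-\dim V_{>s+1}\bigr)\,ds .
\end{equation}

\begin{prop}\label{prop:cusp}
\leavevmode
\begin{enumerate}
\item The set $\Lambda$ is compact, and $\phi\ge0$ on $\Lambda$.
\item If $\lambda\in\Lambda$ is non-zero and $\phi(\lambda)=0$, then $\lambda$
is principal, and $Q_\lambda(v)\ne0$ for every regular semisimple
$v\in V_{\le1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $\Lambda$ is the union of the finitely many polyhedra
$\{\lambda\mid\chi_i(\lambda)\le1\text{ whenever }v_i\ne0\}$, where $v$ is
regular semisimple. If one of them were unbounded, there would be a non-zero
$\xi\in\fa$ with $\chi_i(\xi)\le0$ whenever $v_i\neq0$. The limit
$v'=\lim_{t\to+\infty}\exp(t\xi)v$ would then exist, commute with $\xi$, and
satisfy $\Delta(v')=\Delta(v)\ne0$. Lemma \ref{lemma:basic} would give
$\xi\in V$, which is absurd. So $\Lambda$ is compact.

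Now let $v\in V_{\le1}$ be regular semisimple. For $s\ge0$, consider the map
\begin{equation}\label{eq:inj}
\ad v\colon V_{<-s-1}\longrightarrow\Gg_{<-s}.
\end{equation}
Every element of the source is nilpotent, and $\fz(v)$ is a Cartan subalgebra.
Hence \eqref{eq:inj} is injective. By duality
$\dim V_{>s+1}\le\dim\Gg_{>s}$, and so $\phi(\lambda)\ge0$.

(2) We work over $\C$. The integrand in \eqref{eq:phi} is non-negative and
right-continuous, so it vanishes identically. Thus all the maps \eqref{eq:inj}
are bijective. Let $e$ be the component of $v$ in $V_1$. Taking leading terms,
we see that $\ad e\colon V_{-s-1}\to\Gg_{-s}$ is surjective for every $s>0$.
Its transpose is then injective on $\Gg_s$, which means that
\begin{equation}\label{eq:centraliser}
\fz(e)\cap\Gg\subset\Gg_{\le0}.
\end{equation}
If $e$ were zero, then $\Gg_{>0}$ would vanish and $\lambda$ would be central
in $\Gg$, contrary to Lemma \ref{lemma:trace}. So $e$ lies in an
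$\fsl_2$-triple $(e,h,f)$ with $h\in\Gg_0$ and $f\in V_{-1}$. The element
$\nu=\lambda-h/2\in\Gg$ commutes with this triple. In particular
$(h,\nu)=([e,f],\nu)=0$.

Choose a basis $(x_j)$ of $\fz(e)$ consisting of common eigenvectors of
$\ad h$, $\ad\nu$ and $\theta$. Call the eigenvalues $n_j\in\Z_{\ge0}$,
$c_j\in\R$ and $\epsilon_j=\pm1$. The vectors $(\ad f)^ix_j$ with
$0\le i\le n_j$ form a basis of $\hh$, with eigenvalues $n_j-2i$, $c_j$ and
$(-1)^i\epsilon_j$. The invariant form pairs highest weight vectors perfectly
with lowest weight vectors. So whenever a triple $(n,c,\epsilon)$ occurs, so
does $(n,-c,(-1)^n\epsilon)$. By \eqref{eq:centraliser}, every triple with
$\epsilon=1$ has $c+n/2\le0$. Applying this to a triple and to its partner, we
obtain:
\begin{enumerate}
\item[(a)] if $n_j$ is odd, then $\epsilon_jc_j<0$;
\item[(b)] if $n_j$ is even and positive, then $\epsilon_j=-1$.
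\end{enumerate}

We now apply Lemma \ref{lemma:trace} twice. The sum
$\sum_{i=0}^n(-1)^i(n-2i)$ is $n+1$ for odd $n$ and $0$ for even $n$. Hence
\[
0=-4(h,\nu)=\tr(\theta\circ\ad h\circ\ad\nu)
=\sum_{n_j\text{ odd}}\epsilon_jc_j(n_j+1).
\]
By (a), every $n_j$ is even. For even $n$ we have
\[
\sum_{i=0}^n(-1)^i(n-2i)^2=n(n+2)=2\sum_{i=0}^n|n-2i| .
\]
Let $h'\in\ft$ be the dominant conjugate of $h$. By (b),
\[
4(h',h')=-\tr\bigl(\theta\circ(\ad h)^2\bigr)=2\sum_{j,i}|n_j-2i|
=2\sum_{\alpha\in\Phi}|\alpha(h')|=8(\rhoc,h').
\]
That is, $(h',2\rhoc-h')=0$. By Dynkin's theorem
\cite[VIII, \S11.3]{Bourbaki}, every simple root takes the value $0$, $1$ or
$2$ on $h'$. So $2\rhoc-h'$ is dominant as well. In an irreducible root system,
two non-zero dominant vectors have positive inner product. Since $h'\ne0$, we
conclude that $h'=2\rhoc$.

As the $n_j$ are even, $\dim\fz(e)=\dim\fz(h)=r$, so $e$ is regular. By Lemma
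\ref{lemma:basic}, $\nu\in\fz(e)\cap\Gg=0$. Thus $\lambda=h/2$ is an element
of $\ft$ conjugate to $\rhoc$, so it is principal. Finally, $Q_\lambda(v)\ne0$
because $e$ is regular.
\end{proof}

\begin{ex}
In type $A_2$, write $\lambda=c\rhoc$. Its eigenvalues are $0,\pm c$ on $\Gg$
and $0,\pm c,\pm2c$ on $V$. Here $\Lambda=\{|c|\le1\}$ and
$\phi(\lambda)=\min(|c|,1-|c|)$ on $\Lambda$.
\end{ex}

\subsection{Large square factors}

\begin{theorem}\label{theo:large}
There are only $O(X^{D-\delta})$ elements $b\in B(\Z)$ with $\Ht(b)<X$ such
that $m^2\mid\Delta(b)$ for some squarefree $m>X^{1/2}$ coprime to $R(b)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:thin}(2), we need only count generic $b$. For each of them,
choose $\gamma$ and $a$ as in Proposition \ref{prop:global}, and put
$v=N\gamma\kappa_b$. Then $v$ is regular semisimple, and it determines $b$. Let
$Y=KX$, where the constant $K\ge1$ bounds the coordinates on $\Omega$. Define
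$\lambda\in\fa$ by $a=\exp(-\lambda\log Y)$. Then
\begin{equation}\label{eq:box}
|v_i|\le Y^{1-\chi_i(\lambda)}\qquad(1\le i\le D).
\end{equation}
The $v_i$ are integers, so $v\in V_{\le1}$ and $\lambda\in\Lambda$.

Let $\|\lambda\|$ be the largest absolute value of an eigenvalue of
$\ad\lambda$, and put $\eps_0=1/(4D)$. Let $\Lambda_0$ be the set of zeros of
$\phi$ in $\Lambda$. It contains $0$, and its other elements are principal by
Proposition \ref{prop:cusp}. There are three cases.

\smallskip\noindent\emph{Case 1: $\|\lambda\|<\eps_0$.}
By \eqref{eq:box}, $v$ lies in a fixed cube of side $2Y^{1+\eps_0}$. By Lemma
\ref{lemma:thin}(1), it also lies in a fixed thin set. Theorem \ref{theo:thin}
bounds the number of such $v$ by
\[
O\bigl(Y^{(1+\eps_0)(D-1/2)}\log Y\bigr)=O(X^{D-1/4}\log X).
\]

\smallskip\noindent\emph{Case 2: $\|\lambda-\lambda_0\|<\eps_0$ for some
non-zero $\lambda_0\in\Lambda_0$.}
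The numbers $\chi_i(\lambda_0)$ are integers. By \eqref{eq:box}, we have
$v_i=0$ if $\chi_i(\lambda_0)>1$, and $|v_i|\le Y^{\eps_0}$ if
$\chi_i(\lambda_0)=1$. So $Q_{\lambda_0}(v)$ is defined, and it is an integer
of size $O(Y^{r\eps_0})=O(X^{1/4})$. It is non-zero by Proposition
\ref{prop:cusp}(2). For every $p\mid m$ we have $p\nmid N$ and
$\gamma\notin G(\Z_p)$, so Lemma \ref{lemma:Q} gives
$p\mid Q_{\lambda_0}(v)$. Hence $m=O(X^{1/4})$. This case therefore does not
occur once $X$ is large.

\smallskip\noindent\emph{Case 3: $\lambda$ has distance at least $\eps_0$ from
$\Lambda_0$.}
These $\lambda$ form a compact subset of $\Lambda$ on which $\phi$ is positive.
So $\phi(\lambda)\ge2\delta$ for a fixed $\delta>0$. Since $\Lambda$ is bounded
and $A$ is a lattice, there are $O((\log Y)^r)$ possible values of $a$. It is
thus enough to show that each $a$ arises from $O(Y^{D-\phi(\lambda)})$ values
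of $b$.

For each root $\beta$ of $(G,S)$, fix a non-zero rational root vector
$Z_\beta$, scaled so that $\exp Z_\beta\in G(\Z)$. Consider the products, taken
in a fixed order,
\[
u=\prod_{\beta(\lambda)<0}\exp(n_\beta Z_\beta)\in G(\Z),
\qquad n_\beta\in\Z,\quad 0\le n_\beta\le Y^{-\beta(\lambda)} .
\]
The roots that occur lie in a positive system, so these products are distinct.
There are at least $Y^{\sum_{s>0}s\dim\Gg_s}$ of them. The element
\[
a^{-1}ua=\prod_{\beta(\lambda)<0}\exp\bigl(n_\beta Y^{\beta(\lambda)}Z_\beta\bigr)
\]
lies in a fixed compact set. Hence $uv\in V(\Z)\cap Xa\Omega'$ for a fixed
compact set $\Omega'$.

The vector $uv$ determines $b$, and it then determines $u$ by Lemma
\ref{lemma:thin}(3). On the other hand, $\sum_i\chi_i=0$, so
\[
\#\bigl(V(\Z)\cap Xa\Omega'\bigr)
\ll\prod_{i=1}^D\max\bigl(1,Y^{1-\chi_i(\lambda)}\bigr)
=Y^{D+\sum_{s>1}(s-1)\dim V_s}.
\]
Dividing by the number of elements $u$ gives the bound
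$O(Y^{D-\phi(\lambda)})$.
\end{proof}

\section{Proof of the main results}\label{section:final}

Write $b=(b',z)$, where $b'$ denotes the first $r-1$ coordinates. Recall that
$R(b)=R(b')$ does not depend on $z$.

\subsection{Two elementary estimates}

\begin{lemma}\label{lemma:ekedahl}
There are only $O(X^{D-1/2+\eps})$ elements $b\in B(\Z)$ with $\Ht(b)<X$ such
that $\Delta(b)$ and $R(b)$ have a common squarefree divisor $m>X^{1/2}$.
\end{lemma}

\begin{proof}
The $b$ with $R(b')=0$ contribute $O(X^{D-2})$. For each of the remaining
$O(X^{D-d_r})$ values of $b'$, the divisor bound leaves $O(X^\eps)$ choices of
$m$. By Lemma \ref{lemma:disc}, the polynomial $\Delta(b',z)$ has at most $r$
roots modulo each prime not dividing $c_0$. So it has $O(X^\eps)$ roots modulo
$m$. Each root gives $O(X^{d_r}/m+1)=O(X^{d_r-1/2})$ values of $z$.
\end{proof}

For squarefree $m$, put $\psi(m)=\prod_{p\mid m}(1-\rho(\cD_p))$. This is the
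proportion of $b\in B(\Z/m^2\Z)$ with $\Delta(b)=0$.

\begin{lemma}\label{lemma:small}
For squarefree $m$ we have $\psi(m)=O(m^{-2+\eps})$. If moreover $m\le X$, then
\[
\#\cW_m(X)=2^r\psi(m)X^D+O(X^{D-2+\eps}).
\]
\end{lemma}

\begin{proof}
Let $p$ be large, and count the zeros of $\Delta$ modulo $p^2$. If
$p\nmid R(b')$, the roots of $\Delta(b',z)$ modulo $p$ are simple, so there are
at most $r$ roots modulo $p^2$. There are $O(p^{2r-3})$ classes $b'$ modulo
$p^2$ with $p\mid R(b')$, and each gives at most $rp$ roots. Hence
$\psi(p)=O(p^{-2})$, which proves the first claim.

If $m\le X$, each class modulo $m^2$ contains
$2^rX^Dm^{-2r}(1+O(m^2/X^2))$ points of height less than $X$, because every
$d_i\ge2$. Sum over the $\psi(m)m^{2r}$ relevant classes, and discard the
$O(X^{D-d_r})$ points with $\Delta(b)=0$.
\end{proof}

\subsection{The tail estimate and the sieve}

In this subsection, all sums are over squarefree $m$.

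\begin{proof}[Proof of Theorem \ref{theo:tail}]
Suppose that $b\in\cW_m(X)$ with $m>X$. Write $m=m_1m_2$, where
$m_1=\gcd(m,R(b))$. Then $m_2$ is coprime to $R(b)$, and one of $m_1,m_2$
exceeds $X^{1/2}$. By Lemma \ref{lemma:ekedahl} and Theorem \ref{theo:large},
there are $O(X^{D-\delta})$ such $b$ in all. By the divisor bound, each lies in
$O(X^\eps)$ of the sets $\cW_m(X)$. After decreasing $\delta$, we get
\begin{equation}\label{eq:tail}
\sum_{m>X}\#\cW_m(X)=O(X^{D-\delta}).
\end{equation}
By Lemma \ref{lemma:small}, the range $M<m\le X$ contributes
$O(X^DM^{-1+\eps}+X^{D-1+\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By M\"obius inversion, \eqref{eq:tail} and Lemma \ref{lemma:small}, the number
of $b\in B(\Z)$ with $\Ht(b)<X$ and $\Delta(b)$ squarefree is
\[
\sum_m\mu(m)\,\#\cW_m(X)
=2^rX^D\sum_{m\le X}\mu(m)\psi(m)+O(X^{D-\delta})
=2^rX^D\prod_p\rho(\cD_p)+O(X^{D-\delta}).
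\]
The total number of $b\in B(\Z)$ with $\Ht(b)<X$ is $2^rX^D+O(X^{D-2})$, and
the theorem follows.
\end{proof}

\begin{thebibliography}{SSSV21}

\bibitem[BS15]{BS} M. Bhargava and A. Shankar, \emph{Binary quartic forms
having bounded invariants, and the boundedness of the average rank of elliptic
curves}, Ann. of Math. 181 (2015), 191--242.

\bibitem[BSW22]{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Squarefree
values of polynomial discriminants I}, Invent. Math. 228 (2022), 1037--1073.

\bibitem[Bor63]{Borel63} A. Borel, \emph{Some finiteness properties of adele
groups over number fields}, Publ. Math. IH\'ES 16 (1963), 5--30.

\bibitem[Bor69]{Borel69} A. Borel, \emph{Introduction aux groupes
arithm\'etiques}, Hermann, 1969.

\bibitem[Bou]{Bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie},
Chapitres IV--VI and VII--VIII, Hermann, 1968 and 1975.

\bibitem[Coh81]{Cohen} S. D. Cohen, \emph{The distribution of Galois groups and
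Hilbert's irreducibility theorem}, Proc. London Math. Soc. 43 (1981), 227--250.

\bibitem[Eke91]{Ekedahl} T. Ekedahl, \emph{An infinite version of the Chinese
remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem[GKM06]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Purity of
equivalued affine Springer fibers}, Represent. Theory 10 (2006), 130--146.

\bibitem[Kos63]{Kostant63} B. Kostant, \emph{Lie group representations on
polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem[Kos78]{Kostant78} B. Kostant, \emph{On Whittaker vectors and
representation theory}, Invent. Math. 48 (1978), 101--184.

\bibitem[Lag26]{Laga} J. Laga, \emph{Graded Lie algebras, compactified
Jacobians and arithmetic statistics}, J. Eur. Math. Soc. 28 (2026), 3295--3383.

\bibitem[Oll25a]{Oller} M. Oller, \emph{The density of ADE families of curves
having squarefree discriminant}, J. Th\'eor. Nombres Bordeaux 37 (2025),
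989--1029; arXiv:2306.05961.

\bibitem[Oll25b]{OllerNF} M. Oller, \emph{Geometry-of-numbers over number
fields and the density of ADE families of curves having squarefree
discriminant}, J. Number Theory 281; arXiv:2505.11301.

\bibitem[Poo03]{Poonen} B. Poonen, \emph{Squarefree values of multivariable
polynomials}, Duke Math. J. 118 (2003), 353--373.

\bibitem[RT18]{RT} B. Romano and J. A. Thorne, \emph{On the arithmetic of
simple singularities of type $E$}, Res. Number Theory 4 (2018);
arXiv:1707.04355.

\bibitem[Ser08]{Serre} J.-P. Serre, \emph{Topics in Galois theory}, second
edition, A K Peters, 2008.

\bibitem[SSSV21]{SSSV} A. Shankar, A. Siad, A. Swaminathan and I. Varma,
\emph{Geometry-of-numbers methods in the cusp}, arXiv:2110.09466.

\bibitem[Tho13]{Thorne} J. A. Thorne, \emph{Vinberg's representations and
arithmetic invariant theory}, Algebra Number Theory 7 (2013), 2331--2368.

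\end{thebibliography}
\end{document}
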